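\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the Deformation Tensor Blowup Criterion\\
for Compressible Flows with Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Li and Xin showed that a strong solution of the three-dimensional
barotropic Navier--Stokes equations persists as long as the maximum norm of
its deformation tensor is integrable in time. We give a short proof, valid
with vacuum, for all physical viscosities, and for the Cauchy, Dirichlet and
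Navier-slip problems together. Adding a lower order term to the density
gradient removes the second derivatives of the velocity from its transport
equation. Two linear Gronwall inequalities then bound the norms required by
the local theory. Neither uses an estimate of $\nabla^2u$ or $\nabla u_t$.
\end{abstract}

\section{Introduction}

A viscous barotropic gas in a domain $\Omega\subset\R^3$, with density
$\rho\ge0$ and velocity $u$, obeys the system
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=Lu,
\end{aligned}\right.
\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).
\end{equation}
Here $P=a\rho^\gamma$ with $a>0$ and $\gamma>1$, and $L$ is the Lam\'e operator
\[
Lu=\mu\Delta u+(\mu+\lambda)\nabla\dv u=\nu\nabla\dv u-\mu\curl\curl u,
\qquad \nu=2\mu+\lambda .
\]
We assume only the physical conditions $\mu>0$ and $\lambda+\frac23\mu\ge0$,
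which give $\nu>0$. Three settings are considered.

1) The Cauchy problem:
\begin{equation}\label{b1}
\Omega=\R^3,\qquad (\rho,u)\to0\ \text{ at infinity, in the sense of the spaces below.}
\end{equation}

2) The Dirichlet problem in a smooth bounded domain:
\begin{equation}\label{b2}
u=0\quad\text{on }\partial\Omega.
\end{equation}

3) The Navier-slip problem in a smooth bounded domain with outer normal $n$:
\begin{equation}\label{b3}
u\cdot n=0,\qquad \curl u\times n=0\quad\text{on }\partial\Omega.
\end{equation}
The deformation tensor is $\D(u)=\frac12(\nabla u+\nabla u^t)$, where
$(\nabla u)_{ij}=\partial_iu^j$.

System \eqref{ns} has global smooth solutions near a positive constant state
\cite{MN}, and global weak solutions of finite energy when $\gamma$ is large
enough \cite{Lions}. On the other hand, Xin \cite{Xin} found that smooth
compressible flows with compactly supported density can break down in finite
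time. It is therefore natural to ask which norms must become infinite at a
breakdown. We study this question in the following class.

\begin{definition}[Strong solutions]
Let $3<q\le6$. A strong solution on $[0,T]$ is a pair $(\rho,u)$ which
satisfies \eqref{ns} almost everywhere, satisfies one of
\eqref{b1}--\eqref{b3}, and has the regularity
\begin{equation}\label{class}
\begin{aligned}
&0\le\rho\in C([0,T];H^1\cap W^{1,q}),\qquad \rho_t\in C([0,T];L^2\cap L^q),\\
&u\in C([0,T];D^1_0\cap D^{2,2})\cap L^2(0,T;D^{2,q}),\\
&\sqrt\rho\,u_t\in L^\infty(0,T;L^2),\qquad u_t\in L^2(0,T;D^1_0).
\end{aligned}
\end{equation}
\end{definition}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\int$ for the integral
over $\Omega$, and $D^{2,p}=\{v\in L^1_{loc}:\nabla^2v\in L^p\}$. The space
$D^1_0$ consists of the fields with
\[
\|v\|_{D^1_0}:=\|v\|_6+\|\nabla v\|_2<\infty
\]
such that $v=0$ on $\partial\Omega$ in case \eqref{b2}, and $v\cdot n=0$ on
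$\partial\Omega$ in case \eqref{b3}. The data are assumed to satisfy
\begin{equation}\label{data}
0\le\rho_0\in L^1\cap H^1\cap W^{1,q},\quad u_0\in D^1_0\cap D^{2,2},\quad
-Lu_0+\nabla P(\rho_0)=\sqrt{\rho_0}\,g,\quad g\in L^2,
\end{equation}
together with the boundary conditions. If $\rho_0\equiv0$, then $(0,u_0)$ is a
global stationary solution. We therefore suppose that $\int\rho_0>0$.

The local theory is due to Cho, Choe and Kim \cite{CCK}. For the slip case,
see also Remark \ref{local}.

\begin{theorem}\label{cck}
Under \eqref{data} there is a unique strong solution on some interval
$[0,T_1]$. For a given total mass, $T_1$ stays bounded below when the norms of
$\rho_0,u_0,g$ in \eqref{data} stay bounded. If the maximal time of existence
$T^*$ is finite, then
\begin{equation}\label{cont}
\limsup_{t\to T^*}\big(\|\rho(t)\|_{H^1\cap W^{1,q}}+\|u(t)\|_{D^1_0}\big)=\infty .
\end{equation}
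\end{theorem}

For the incompressible Euler equations, breakdown is controlled by the
$L^1_tL^\infty_x$ norm of the vorticity (Beale, Kato and Majda \cite{BKM}) or
of the deformation tensor (Ponce \cite{Ponce}). For \eqref{ns}, Huang and Xin
\cite{HX} obtained such a criterion for the full gradient $\nabla u$ when
$\lambda<7\mu$. Under the same restriction, Sun, Wang and Zhang \cite{SWZ}
showed that an upper bound for the density suffices. Criteria of Serrin type,
and criteria in terms of divergence and vorticity, are proved in \cite{HLX2}
and \cite{XZ} respectively.

The purpose of this note is to give a simpler proof of the counterpart of
Ponce's criterion, which is the main theorem of Huang, Li and Xin \cite{HLX}.

\begin{theorem}[Huang--Li--Xin]\label{main}
Let $(\rho,u)$ be the strong solution of \eqref{ns} with data \eqref{data}, in
any of the settings \eqref{b1}--\eqref{b3}. If its maximal time of existence
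$T^*$ is finite, then
\[
\int_0^{T^*}\|\D(u)\|_\infty\,dt=\infty .
\]
\end{theorem}

\begin{remark}
The density may vanish on an open set, the ratio $\lambda/\mu$ may be
arbitrarily large, and $\Omega$ need not be simply connected. The extension to
heat-conducting flows outlined in \cite{HLX} is not discussed here.
\end{remark}

\begin{remark}
Data in $W^{1,\tilde q}$ with $\tilde q>6$ are covered by taking $q=6$. The
condition $\rho_0\in H^1$ is automatic in a bounded domain. In $\R^3$ it is
implicit in \cite{HLX}, where Lemma 2.2 bounds $\|\nabla\rho\|_2$ from $t=0$
on, and it is written out in \cite{CCK,HLX2}.
\end{remark}

Let us explain where the simplification comes from. The difficulty in Theorem
\ref{main} is to bound $\nabla\rho$ in $L^q$, because the equation for
$\nabla\rho$ has the source term $-\rho\nabla\dv u$. In \cite{HLX} this term
is estimated in three stages. First $\|\nabla u\|_2$ and $\|\nabla\rho\|_2$
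are bounded together, with the help of an $H^2$ estimate for $u$. Then the
momentum equation is differentiated in time to bound $\nabla u_t$. Finally
$\nabla u_t$ is used to bound $\nabla\dv u$ in $L^q$. Quoting \eqref{cont}
would not remove any of these stages, since all three are needed to reach
$\|\nabla\rho\|_q$. The arguments in \cite{HLX2,SWZ,XZ} also reach the density
gradient through a time-differentiated momentum equation.

We cancel the source term instead of estimating it. In each setting there is
an operator $K$ of order zero with $KLu=\nabla\dv u$, and we work with
\[
w=\nabla\rho+\rho K(\rho u).
\]
The equation for $w$ contains only first derivatives of $u$. Once $u$ is
bounded in $D^1_0$, Korn's inequality and interpolation control the right-hand
side of this equation by the first power of $1+\|\D(u)\|_\infty$, which is
what the hypothesis allows. The bound in $D^1_0$ follows from a single
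identity in which no term has to be absorbed by the dissipation.

Several ingredients are borrowed. Testing with the material derivative and
using the effective viscous flux is Hoff's method \cite{Hoff}. Estimates of
$\|\nabla u\|_2$ that avoid $\nabla\rho$ appear in \cite{HLX2,SWZ,XZ}, and the
one in \cite{XZ} is closest to our Lemma \ref{vel}. The observation that the
stretching terms involve only $\D(u)$ is taken from \cite{Ponce,HLX}. In
$\R^3$ one has formally
\[
\nu w=\rho\nabla\big(\nu\log\rho+\Delta^{-1}\dv(\rho u)\big),
\]
and the function in parentheses is the one used by Vaigant and Kazhikhov
\cite{VK}, Lions \cite{Lions} and Desjardins \cite{Des} to bound the density
itself. In one dimension, $\nu w/\rho^2$ is the classical effective velocity
\cite{Kanel}. Inverting $L$ to handle the Dirichlet condition follows
\cite{SWZ}, where it is applied to $\nabla P$. What we have not seen elsewhere
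is the use of $w$, together with Korn's inequality, to bound
$\|\nabla\rho\|_q$ from first order information on $u$ alone.

\section{Proof of Theorem \ref{main}}

Set $N(t)=1+\|\D(u)(t)\|_\infty$ and suppose, for a contradiction, that
\begin{equation}\label{hyp}
T^*<\infty,\qquad \int_0^{T^*}N\,dt<\infty .
\end{equation}
Below, $C$ denotes constants independent of $t\in[0,T^*)$. Along particle
paths $\frac{d}{dt}\rho=-\rho\dv u$, and $|\dv u|\le CN$. Together with
conservation of mass and the basic energy inequality, this gives
\begin{equation}\label{basic}
\|\rho\|_p+\|P\|_p+\|\sqrt\rho\,u\|_2\le C\qquad(1\le p\le\infty).
\end{equation}

We first record a div--curl inequality in a form that needs no assumption on
the topology of $\Omega$.

\begin{lemma}\label{dc}
If $0\le\rho\le M$ and $\int\rho=m>0$, then every $v\in D^1_0$ satisfies
\[
\|v\|_{D^1_0}\le C(\Omega,M,m)\big(\|\dv v\|_2+\|\curl v\|_2+\|\sqrt\rho\,v\|_2\big).
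\]
\end{lemma}

\begin{proof}
In cases \eqref{b1} and \eqref{b2}, use
$\|\nabla v\|_2^2=\|\dv v\|_2^2+\|\curl v\|_2^2$ and Sobolev's inequality. In
case \eqref{b3} we have the classical estimate \cite{BB}
\[
\|v\|_{H^1}\le C(\|\dv v\|_2+\|\curl v\|_2+\|v\|_2).
\]
If the lemma failed, there would be $\rho_k,v_k$ with $\|v_k\|_{H^1}=1$ for
which $\dv v_k$, $\curl v_k$ and $\sqrt{\rho_k}\,v_k$ tend to zero in $L^2$.
By Rellich's theorem and the estimate above, a subsequence of $v_k$ converges
in $H^1$ to a nonzero field $v$ with $\dv v=0$ and $\curl v=0$. This field is
harmonic, hence analytic, hence nonzero almost everywhere. But a weak-$*$
limit point $\bar\rho\ge0$ of the corresponding $\rho_k$ satisfies
$\int\bar\rho=m$ and $\int\bar\rho|v|^2=0$, which is impossible.
\end{proof}

The first of the two estimates concerns the velocity.

\begin{lemma}\label{vel}
Under \eqref{hyp}, $\|u(t)\|_{D^1_0}\le C$ for $0\le t<T^*$.
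\end{lemma}

\begin{proof}
Write $\dot f=f_t+u\cdot\nabla f$, $G=\nu\dv u-P$, $\omega=\curl u$, and
\[
E=1+\int\big(\nu^{-1}G^2+\mu|\omega|^2\big).
\]
By \eqref{basic} and Lemma \ref{dc},
\begin{equation}\label{GE}
\|G\|_\infty\le CN,\qquad \|u\|_{D^1_0}^2\le CE .
\end{equation}
The momentum equation reads $\rho\dot u=\nabla G-\mu\curl\omega$. Multiplying
it by $\dot u$ gives
\begin{equation}\label{test}
\int\rho|\dot u|^2+\int\big(G\dv\dot u+\mu\,\omega\cdot\curl\dot u\big)
=\int_{\partial\Omega}G\,\dot u\cdot n\,dS=:J .
\end{equation}
The curl term leaves no boundary contribution, because $\dot u=0$ or
$\omega\times n=0$ on $\partial\Omega$. The integration by parts is allowed
because, by \eqref{class}, $G,\omega\in H^1$, $\dot u\in L^6$ and
$\nabla\dot u\in L^2$ for almost every $t$. (In $\R^3$, approximate $\dot u$
by test functions and note that $\rho\dot u\in L^{6/5}$.)

In cases \eqref{b1} and \eqref{b2}, $J=0$. In case \eqref{b3}, differentiating
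$u\cdot n=0$ in time and along the tangent field $u$ gives
$\dot u\cdot n=-(u\cdot\nabla n)\cdot u$. The trace theorem and \eqref{GE}
then give
\[
|J|\le C\|G\|_\infty\|u\|_{L^2(\partial\Omega)}^2\le CNE .
\]

Since $\dot P=-\gamma P\dv u$, we have
\[
\dv\dot u=\nu^{-1}(\dot G-\gamma P\dv u)+\partial_iu^j\partial_ju^i,\qquad
\curl\dot u=\dot\omega+\omega\dv u-\omega\cdot\nabla u .
\]
Insert these in \eqref{test}, and use
$\int f\cdot\dot f=\frac12\frac{d}{dt}\int|f|^2-\frac12\int|f|^2\dv u$ for
$f=G$ and $f=\omega$. The result is
\begin{align*}
\frac12E'+\int\rho|\dot u|^2
={}&\int G\Big(\frac{G+2\gamma P}{2\nu}\dv u-\partial_iu^j\partial_ju^i\Big)\\
&+\mu\int\Big(\omega\cdot\D(u)\omega-\frac12|\omega|^2\dv u\Big)+J .
\end{align*}
Both integrands on the right are bounded pointwise by $CN(|\nabla u|^2+P^2)$.
Hence $E'\le CNE$, and Gronwall's inequality and \eqref{GE} finish the proof.
\end{proof}

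Next we define the operator $K$.

\begin{lemma}\label{K}
In each of the settings \eqref{b1}--\eqref{b3} there is a time-independent
linear operator $K$ on vector fields, bounded on $L^r$ and on $W^{1,r}$ for
$2\le r\le6$, such that
\[
KLv=\nabla\dv v
\]
for every $v\in D^1_0\cap D^{2,2}$ satisfying the boundary conditions.
\end{lemma}

\begin{proof}
In case \eqref{b2}, let $Kf=\nabla\dv z$, where $Lz=f$ and
$z|_{\partial\Omega}=0$. The bounds follow from the elliptic estimates
$\|z\|_{W^{k+2,r}}\le C\|f\|_{W^{k,r}}$, $k=0,1$, of \cite{ADN}.

In the other two cases, let $K=\nu^{-1}Q$, where $Q$ is the Helmholtz
projection onto gradients. In $\R^3$, $Q=\nabla\Delta^{-1}\dv$ is composed of
Riesz transforms. In a bounded domain, $Q$ is bounded on $L^r$ by \cite{FM}.
It is bounded on $W^{1,r}$ by \cite{ADN}, since $Qf=\nabla\phi$ with
$\Delta\phi=\dv f$ and $\partial_n\phi=f\cdot n$. Finally, $\curl\curl v$ is
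orthogonal to gradients, because either there is no boundary or
$\curl v\times n=0$ on it. Thus $QLv=\nu\nabla\dv v$.
\end{proof}

The second estimate is the main step. It uses two classical inequalities,
valid in $\R^3$ and in smooth bounded domains without boundary conditions.
They are Korn's inequality \cite[Appendix]{FN},
\begin{equation}\label{korn}
\|v\|_{W^{1,6}}\le C\big(\|\D(v)\|_6+\|v\|_6\big),
\end{equation}
and the Gagliardo--Nirenberg inequality \cite{Nir},
\begin{equation}\label{gn}
\|f\|_s\le C\|f\|_r^{1/2}\|f\|_{W^{1,r}}^{1/2},\qquad
\frac1s=\frac1r-\frac16,\quad 2\le r\le6 .
\end{equation}

\begin{lemma}\label{den}
Under \eqref{hyp}, $\|\nabla\rho(t)\|_r\le C$ for $r\in\{2,q\}$ and
$0\le t<T^*$.
\end{lemma}

\begin{proof}
Let $s$ be as in \eqref{gn}, and put
\[
b=K(\rho u),\qquad w=\nabla\rho+\rho b,\qquad Y=1+\|w\|_r .
\]
By \eqref{basic} and Lemmas \ref{vel} and \ref{K},
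\begin{equation}\label{low}
\|\rho u\|_r+\|b\|_r\le C\|\rho\|_s\|u\|_6\le C,
\qquad\text{and so}\qquad \|\nabla\rho\|_r\le CY .
\end{equation}
It remains to bound $Y$.

\medskip\noindent\emph{The cancellation.}
For a vector field $f$, let
$\mathcal Tf=f_t+u\cdot\nabla f+(\nabla u)f+f\dv u$. The continuity equation
gives
\[
\mathcal T(\nabla\rho)=-\rho\nabla\dv u,\qquad
\mathcal T(\rho b)=\rho\big(b_t+u\cdot\nabla b+(\nabla u)b\big).
\]
Every term of the momentum equation lies in $L^2(0,T;L^r)$ for $T<T^*$.
Applying $K$ to that equation, we find
\[
b_t=\nabla\dv u-K\big(\dv(\rho u\otimes u)+\nabla P\big).
\]
The two occurrences of $\nabla\dv u$ cancel, and therefore
\begin{equation}\label{w}
\mathcal Tw=\rho F,\qquad
F=u\cdot\nabla b+(\nabla u)b-K\big(\dv(\rho u\otimes u)+\nabla P\big).
\end{equation}

\medskip\noindent\emph{The size of $F$.}
We have $\|\D(u)\|_6\le\|\D(u)\|_2^{1/3}\|\D(u)\|_\infty^{2/3}$. So Lemma
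\ref{vel}, \eqref{korn}, and \eqref{gn} with exponent $6$ give
\begin{equation}\label{u}
\|u\|_{W^{1,6}}\le CN^{2/3},\qquad \|u\|_\infty\le CN^{1/3}.
\end{equation}
In particular,
\[
\|\nabla(\rho u)\|_r\le\|u\|_\infty\|\nabla\rho\|_r+\|\rho\|_s\|\nabla u\|_6
\le CN^{2/3}Y .
\]
By Lemma \ref{K}, \eqref{low} and \eqref{gn}, both $f=\rho u$ and $f=b$
therefore satisfy
\begin{equation}\label{f}
\|f\|_{W^{1,r}}\le CN^{2/3}Y,\qquad \|f\|_s\le CN^{1/3}Y^{1/2}.
\end{equation}
Since $K$ is bounded on $L^r$ and $|\nabla P|\le C|\nabla\rho|$, the product
rule, \eqref{u} and \eqref{f} yield
\begin{equation}\label{F}
\|F\|_r\le C\sum_{f\in\{\rho u,\,b\}}
\big(\|u\|_\infty\|\nabla f\|_r+\|\nabla u\|_6\|f\|_s\big)+C\|\nabla\rho\|_r
\le CNY .
\end{equation}

\medskip\noindent\emph{The Gronwall inequality.}
For $T<T^*$ we have $w\in C([0,T];L^r)$, and $u\in L^1(0,T;W^{1,\infty})$ is
tangent to the boundary. Hence \eqref{w}, which holds in distributions, is an
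ordinary differential equation along almost every particle path. We may thus
multiply it by $|w|^{r-2}w$ and integrate, which gives
\[
\frac1r\frac{d}{dt}\|w\|_r^r
=-\Big(1-\frac1r\Big)\int|w|^r\dv u-\int|w|^{r-2}\,w\cdot\D(u)w
+\int\rho|w|^{r-2}\,w\cdot F .
\]
By \eqref{basic} and \eqref{F}, the right-hand side is at most
$CN(1+\|w\|_r^r)$. Gronwall's inequality and \eqref{hyp} give $Y\le C$.
\end{proof}

By \eqref{basic} and Lemmas \ref{vel} and \ref{den}, the quantity
$\|\rho\|_{H^1\cap W^{1,q}}+\|u\|_{D^1_0}$ is bounded on $[0,T^*)$. This
contradicts \eqref{cont} and proves Theorem \ref{main}. \qed

\begin{remark}[On the local theory]\label{local}
The paper \cite{CCK} is written for \eqref{b1} and \eqref{b2}. For \eqref{b3}
we take local existence as known, as is done in \cite{HLX,XZ}; the statement
of Theorem \ref{main} presupposes it. Those two papers also quote
\eqref{cont} in all three settings. For completeness we recall the standard
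way in which \eqref{cont} follows from local existence. The argument is the
same in the three settings and does not involve \eqref{hyp}.

Suppose that $T^*<\infty$ and that the norms in \eqref{cont} stay bounded. Put
\[
X=1+\|\sqrt\rho\,u_t\|_2^2,\qquad B(v)=\nu\|\dv v\|_2^2+\mu\|\curl v\|_2^2 .
\]
Since $\|u\|_6\|\nabla\rho\|_3\le C$, both $\rho_t$ and $P_t$ are bounded in
$L^2$. The elliptic estimate $\|\nabla^2u\|_2\le C(\|Lu\|_2+\|u\|_{D^1_0})$
and the bound $\|u\cdot\nabla u\|_2\le C\|\nabla u\|_{H^1}^{1/2}$ give
$\|\nabla u\|_{H^1}+\|u\|_\infty\le CX^{1/2}$. Testing the momentum equation
and its time derivative with $u_t$, and using H\"older's inequality, we obtain
\begin{gather*}
\frac{d}{dt}\Big(\frac12B(u)-\int P\dv u\Big)+X-1
=-\int\big(P_t\dv u+\rho(u\cdot\nabla u)\cdot u_t\big)\le CX^{3/4},\\
\frac12X'+B(u_t)=\int P_t\dv u_t
-\int\big(2\rho u\cdot\nabla u_t+(\rho u)_t\cdot\nabla u\big)\cdot u_t
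\le CX\|u_t\|_{D^1_0}.
\end{gather*}
The first line shows that $X\in L^1(0,T^*)$. The second, with Lemma \ref{dc},
gives $X'\le CX^2$, so $X$ is bounded. The norms in \eqref{data} at time $t$,
with $g=-\sqrt\rho\,\dot u$, are then bounded uniformly for almost every
$t<T^*$. Restarting from such a time close to $T^*$ extends the solution past
$T^*$, a contradiction.
\end{remark}

\end{document}
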